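\pdfoutput=1
\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amsfonts, amssymb, amsthm, amsopn}
\usepackage{eucal}
\usepackage[pdfusetitle,unicode,hidelinks]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\let\scr=\mathcal
\let\phi=\varphi
\def\Z{\mathbf Z}
\def\1{\mathbf 1}
\def\op{\mathrm{op}}
\def\fin{\mathrm{fin}}
\def\Top{\scr T\mathrm{op}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Pro}{Pro}
\DeclareMathOperator{\Shv}{Shv}
\DeclareMathOperator*{\colim}{colim}

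\title{Galois theory of compact $\infty$-topoi}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We establish a Galois correspondence for compact $\infty$-topoi, with no hypothesis of local connectedness. Their shapes are exactly the pro-objects in finite complexes, and every such pro-object is recovered from its classifying $\infty$-topos. This is a case of a Hofmann--Mislove theorem for $\infty$-topoi: a left exact functor from an $\infty$-topos to spaces that preserves filtered colimits is computed by global sections on a canonical compact $\infty$-topos. A truncated version applies to the \'etale homotopy types of quasi-compact quasi-separated schemes, before profinite completion. We also show that the correspondence fails without compactness.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper extends higher Galois theory from locally connected topoi to compact ones. An $\infty$-topos $\scr X$ has a fundamental pro-$\infty$-groupoid $\Pi_\infty\scr X$, and a pro-$\infty$-groupoid $T$ has a classifying $\infty$-topos $\beta T$. These constructions are adjoint, and Galois theory asks to what extent they are inverse to each other. There are two known answers. Hoyois \cite{Hoyois} treats locally connected topoi, generalizing work of Moerdijk \cite{Moerdijk} and Kennison \cite{Kennison}, and Lurie \cite[Appendix E]{SAG} treats profinite spaces. Neither covers the shape of a general compact Hausdorff space, and $\beta$ is not fully faithful on all pro-$\infty$-groupoids \cite[Remark 2.8]{Hoyois}.

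In \S\ref{sec:prelim}, we recall the adjunction over an arbitrary base and discuss compactness. We use the language of \cite{HTT} throughout.

In \S\ref{sec:limits}, we compute global sections on a cofiltered limit of $\infty$-topoi. In particular, the shape commutes with every cofiltered limit of compact $\infty$-topoi. Hoyois proved this for proper transition morphisms \cite[Proposition 2.11]{Hoyois}, and Lehner for transition morphisms whose direct images preserve filtered colimits \cite{Lehner}. We make no assumption on the transition morphisms. This is essential for Galois theory, because the direct image along a map of finite complexes rarely preserves filtered colimits. For ordinary topoi, limit theorems of this kind are due to Moerdijk and Vermeulen \cite{MV}.

In \S\ref{sec:HM}, we prove our main theorem. For any $\infty$-topos $\scr B$, the left exact functors $\scr B\to\scr S$ that preserve filtered colimits are anti-equivalent to the compact $\infty$-topoi that are pro-\'etale over $\scr B$. There is a version for $n$-truncated objects, which for $n=-1$ is the localic Hofmann--Mislove theorem \cite{HM,Johnstone}.

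In \S\ref{sec:galois}, we take $\scr B=\scr S$ and obtain the Galois correspondence. A pro-$\infty$-groupoid is the shape of a compact $\infty$-topos if and only if it is a cofiltered limit of finite complexes, and in that case it is the shape of its own classifying $\infty$-topos. Thus, compact $\infty$-topoi up to shape equivalence are the same thing as pro-finite complexes, and the strong shapes of compact Hausdorff spaces form a full subcategory of the $\infty$-category of $\infty$-topoi. We also extend Lurie's embedding theorem for profinite spaces to the uncompleted \'etale homotopy types of schemes.

In \S\ref{sec:noncompact}, we leave the compact case. We show that every suspension is a shape, and that the Galois adjunction is not idempotent: it already fails for the wedge of a locally contractible $\infty$-topos and a compact one. We do not characterize the shapes of arbitrary $\infty$-topoi. That problem remains open, and the last example shows that its solution cannot take the form that it has in the compact case.

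\subsubsection*{Notation.}
\leavevmode

\begin{tabular}[t]{ll}
$\scr S$ & $\infty$-category of small $\infty$-groupoids \\
$\scr S^\fin$ & full subcategory of finite complexes \\
$\Top$ & $\infty$-category of $\infty$-topoi and geometric morphisms \\
$\scr X_{\leq n}$ & $n$-truncated objects of $\scr X$ (all objects if $n=\infty$) \\
$\Gamma(\scr X,F)$ & global sections $\Map_{\scr X}(\1,F)$ \\
$\Gamma(\scr X,K)$ & global sections of the constant sheaf with value $K\in\scr S$ \\
$\beta A$ & classifying $\infty$-topos $\scr S_{/A}\simeq\Fun(A,\scr S)$ of $A\in\scr S$ \\
\end{tabular}

\section{Preliminaries on compactness}
\label{sec:prelim}

We fix $-1\leq n\leq\infty$. A functor is called \emph{finitary} if it preserves small filtered colimits. In an $\infty$-topos, the $n$-truncated objects are closed under limits and filtered colimits, and they are preserved by left exact functors.

Cofiltered diagrams may be assumed to be indexed by posets \cite[Proposition 5.3.1.16]{HTT}. We shall use the following standard fact. If $\scr J$ is a full subcategory of a cofiltered $\infty$-category $\scr I$, and if every object of $\scr I$ receives a map from an object of $\scr J$, then $\scr J$ is cofiltered and limits over $\scr I$ can be computed over $\scr J$. We then say that $\scr J$ is \emph{cofinal}.

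Let $\scr B$ be an $\infty$-topos. As in \cite[\S2]{Hoyois}, we identify $\Pro(\scr B_{\leq n})$ with the opposite of the $\infty$-category of accessible left exact functors $\scr B_{\leq n}\to\scr S$. A cofiltered diagram $(U_i)$ corresponds to the functor
\[
\Phi(E)=\colim_i\Map_{\scr B}(U_i,E),
\]
and $\Phi(U_i)$ has a tautological point $u_i$. We set
\[
\scr B_{/\Phi}=\lim_i\scr B_{/U_i},
\]
the limit being taken in $\Top_{/\scr B}$. An object of $\Top_{/\scr B}$ of this form will be called \emph{$n$-pro-\'etale}, or simply \emph{pro-\'etale} if $n=\infty$.

Conversely, a geometric morphism $f\colon\scr X\to\scr B$ determines the pro-object
\[
\Pi_n(\scr X/\scr B)\colon\scr B_{\leq n}\to\scr S,\qquad E\mapsto\Gamma(\scr X,f^*E).
\]
Morphisms $\scr X\to\scr B_{/U}$ over $\scr B$ are classified by $\Gamma(\scr X,f^*U)$ \cite[Corollary 6.3.5.6]{HTT}. Hence there is an adjunction
\begin{equation}\label{eqn:adjunction}
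\Pi_n(-/\scr B):\Top_{/\scr B}\rightleftarrows\Pro(\scr B_{\leq n}):\scr B_{/-}.
\end{equation}
We write $\phi$ for its unit and $\epsilon$ for its counit. If $p\colon\scr B_{/\Phi}\to\scr B$ is the projection, the counit at $\Phi$ is given by the canonical maps
\[
\Phi(E)=\colim_i\Gamma(\scr B_{/U_i},E\times U_i)\to\Gamma(\scr B_{/\Phi},p^*E).
\]
For $\scr B=\scr S$, the two functors in \eqref{eqn:adjunction} are the fundamental pro-$n$-groupoid $\Pi_n$ and the classifying $\infty$-topos $\beta$. The pro-object $\Pi_\infty\scr X$ is the \emph{shape} of $\scr X$, introduced by To\"en and Vezzosi \cite{TV} and by Lurie \cite[\S7.1.6]{HTT}.

Let $\Phi\in\Pro(\scr B_{\leq n})$, $U\in\scr B_{\leq n}$, and $u\in\Phi(U)$. An $n$-truncated object $E$ of $\scr B_{/U}$ is also $n$-truncated in $\scr B$, so we may define
\[
\Phi_u(E)=\Phi(E)\times_{\Phi(U)}\{u\}.
\]
If $\Phi$ is finitary, so is $\Phi_u$, since filtered colimits in $\scr S$ commute with pullbacks. If $\Phi=\Pi_n(\scr X/\scr B)$, then $u$ is a geometric morphism $\scr X\to\scr B_{/U}$ with $u^*E=\1\times_{f^*U}f^*E$, and therefore
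\begin{equation}\label{eqn:twisted}
\Phi_u(E)\simeq\Gamma(\scr X,u^*E).
\end{equation}

\begin{definition}
An $\infty$-topos $\scr X$ is \emph{$n$-compact} if $\Gamma(\scr X,-)\colon\scr X_{\leq n}\to\scr S$ is finitary. It is \emph{compact} if it is $\infty$-compact.
\end{definition}

An $n$-compact $\infty$-topos is $m$-compact for $m\leq n$. If $\scr X$ is $n$-compact, then $\Pi_n(\scr X/\scr B)$ is finitary for every morphism $\scr X\to\scr B$.

\begin{example}\label{ex:compact}
\leavevmode
\begin{enumerate}
\item If $X$ is a compact Hausdorff space, then $\Shv(X)$ is compact \cite[Theorem 7.3.1.16 and Remark 7.3.1.5]{HTT}.
\item If $A$ is a finite complex, then $\beta A$ is compact, because $\Gamma(\beta A,-)$ is a finite limit.
\item If $A$ is a finite complex, then $\beta(\tau_{\leq n}A)$ is $n$-compact. Indeed, the fibers of $A\to\tau_{\leq n}A$ are $n$-connected, so pullback along this map does not change the global sections of $n$-truncated objects.
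\item A coherent $\infty$-topos is $n$-compact for every finite $n$ \cite[\S A.2.3]{SAG}. This applies to the \'etale $\infty$-topos of a quasi-compact quasi-separated scheme, and to $\beta A$ when $A$ is $\pi$-finite.
\end{enumerate}
\end{example}

Let $\scr S^\fin_n\subset\scr S_{\leq n}$ be the full subcategory of $n$-truncations of finite complexes, so that $\scr S^\fin_\infty=\scr S^\fin$.

\begin{lemma}\label{lem:finitary}
A pro-$n$-groupoid $T\colon\scr S_{\leq n}\to\scr S$ is finitary if and only if it belongs to $\Pro(\scr S_n^\fin)$.
\end{lemma}

\begin{proof}
The functors $\Map(A,-)$ with $A\in\scr S_n^\fin$ are finitary on $\scr S_{\leq n}$, and so are their colimits. Conversely, $T$ is corepresented by the cofiltered $\infty$-category of pairs $(K,t)$ with $K\in\scr S_{\leq n}$ and $t\in T(K)$. Every $K$ is a filtered colimit of objects of $\scr S_n^\fin$. If $T$ is finitary, then $t$ comes from one of them, so the pairs with $K\in\scr S_n^\fin$ are cofinal.
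\end{proof}

\section{Cofiltered limits}
\label{sec:limits}

Let $I$ be a small cofiltered poset and $(\scr X_i)_{i\in I}$ a diagram of $\infty$-topoi, with transition morphisms $f_{ji}\colon\scr X_j\to\scr X_i$ for $j\leq i$. Let $\scr X$ be its limit in $\Top$, with projections $p_i\colon\scr X\to\scr X_i$.

We recall the construction of $\scr X$ from \cite[\S6.3.3]{HTT}. Let $\Theta$ be the $\infty$-category of sections of the topos fibration over $I^\op$ classified by the diagram. An object of $\Theta$ is a family $G=(G_i)$, with $G_i\in\scr X_i$, together with coherent maps $f_{ji}^*G_i\to G_j$. The $\infty$-category $\Theta$ is an $\infty$-topos in which colimits and finite limits are computed objectwise. A family is \emph{cartesian} if the adjoint maps $G_i\to f_{ji*}G_j$ are equivalences. The functor $F\mapsto(p_{i*}F)$ identifies $\scr X$ with the full subcategory of cartesian families, and the inclusion has a left adjoint $L\colon\Theta\to\scr X$.

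Evaluation at $i$ has a left adjoint $\lambda_i\colon\scr X_i\to\Theta$, given by
\[
(\lambda_iF)_k=\begin{cases}f_{ki}^*F&\text{if }k\leq i,\\ \emptyset&\text{otherwise.}\end{cases}
\]
Comparing right adjoints, we see that $L\lambda_i\simeq p_i^*$. For $j\in I$, let $W_j$ be the class of maps $G\to G'$ in $\Theta$ such that $G_k\to G_k'$ is an equivalence for all $k\leq j$.

\begin{lemma}\label{lem:L}
There is a natural equivalence $LG\simeq\colim_ip_i^*G_i$. In particular, $L$ inverts $W_j$ for every $j\in I$.
\end{lemma}

\begin{proof}
The inclusion $\scr X\subset\Theta$ is the composite of the diagonal $\scr X\to\Fun(I^\op,\scr X)$ and the functor $\Fun(I^\op,\scr X)\to\Theta$ sending $(H_i)$ to $(p_{i*}H_i)$. Their left adjoints are the colimit functor and $(G_i)\mapsto(p_i^*G_i)$. The last assertion follows because $I_{\leq j}$ is cofinal in $I$.
\end{proof}

\begin{lemma}\label{lem:Lj}
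For every $j\in I$, there is a left exact localization $L_j\colon\Theta\to\Theta$ such that, for all $G\in\Theta$:
\begin{enumerate}
\item the map $G\to L_jG$ belongs to $W_j$;
\item the map $(L_jG)_i\to f_{ji*}(L_jG)_j$ is an equivalence for all $i\geq j$.
\end{enumerate}
\end{lemma}

\begin{proof}
The class $W_j$ consists of the maps inverted by the functor $\Theta\to\prod_{k\leq j}\scr X_k$, which preserves colimits and finite limits. It is therefore strongly saturated and of small generation, and it is the class of maps inverted by a localization $L_j$ \cite[Propositions 5.5.4.15 and 5.5.4.16]{HTT}. Since $W_j$ is stable under base change, $L_j$ is left exact \cite[Proposition 6.2.1.1]{HTT}. This gives (1).

For $i\geq j$ and $F\in\scr X_i$, the canonical map $\lambda_jf_{ji}^*F\to\lambda_iF$ belongs to $W_j$. Mapping it into a $W_j$-local family $H$, we find that
\[
\Map(F,H_i)\to\Map(f_{ji}^*F,H_j)
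\]
is an equivalence. This gives (2).
\end{proof}

Consider the functors
\[
\gamma(G)=\colim_{i\in I^\op}\Gamma(\scr X_i,G_i)\qquad\text{and}\qquad
\gamma_i(F)=\colim_{j\leq i}\Gamma(\scr X_j,f_{ji}^*F),
\]
defined for $G\in\Theta$ and $F\in\scr X_i$. By cofinality, $\gamma$ inverts every $W_j$ and $\gamma_i\simeq\gamma\lambda_i$. If $G$ is cartesian, the diagram defining $\gamma(G)$ is constant with value $\Gamma(\scr X,G)$.

\begin{lemma}\label{lem:gamma}
If each $\gamma_i$ is finitary on $(\scr X_i)_{\leq n}$, then $\gamma$ is finitary on $\Theta_{\leq n}$.
\end{lemma}

\begin{proof}
Let $P\subset I\times I$ be the poset of pairs $(j,i)$ with $j\leq i$. It is cofiltered, and its diagonal is cofinal since $(j,j)\leq(j,i)$. Hence, naturally in $G$,
\[
\gamma(G)\simeq\colim_{(j,i)\in P^\op}\Gamma(\scr X_j,f_{ji}^*G_i)\simeq\colim_{i\in I^\op}\gamma_i(G_i).
\]
Each functor $G\mapsto\gamma_i(G_i)$ is finitary on $\Theta_{\leq n}$, so their colimit is finitary.
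\end{proof}

\begin{theorem}\label{thm:limits}
Suppose that $\gamma_i$ is finitary on $(\scr X_i)_{\leq n}$ for every $i\in I$. Then $\scr X$ is $n$-compact, and the canonical map
\[
\colim_{j\leq i}\Gamma(\scr X_j,f_{ji}^*F)\to\Gamma(\scr X,p_i^*F)
\]
is an equivalence for every $i\in I$ and every $n$-truncated $F\in\scr X_i$.
\end{theorem}

\begin{proof}
We claim that, for every $n$-truncated family $G$, the unit $G\to LG$ induces an equivalence
\begin{equation}\label{eqn:claim}
\gamma(G)\simeq\gamma(LG)=\Gamma(\scr X,LG).
\end{equation}
The point is to construct $LG$ by a transfinite process, no step of which changes $\gamma$.

Choose an uncountable regular cardinal $\kappa>|I|$ such that all the functors $f_{ji*}$ preserve $\kappa$-filtered colimits. Choose also a function $s\colon\kappa\to I$ whose fibers are unbounded in $\kappa$. Define families $G^\alpha$, for $\alpha\leq\kappa$, by
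\[
G^0=G,\qquad G^{\alpha+1}=L_{s(\alpha)}G^\alpha,\qquad G^\alpha=\colim_{\alpha'<\alpha}G^{\alpha'}\quad\text{for $\alpha$ a limit ordinal}.
\]
They are all $n$-truncated, because the functors $L_j$ are left exact.

By induction on $\alpha$, the map $G\to G^\alpha$ is inverted by both $\gamma$ and $L$. At a successor step, this holds because both functors invert $W_{s(\alpha)}$. At a limit step, it holds because $L$ preserves colimits and $\gamma$ is finitary on $\Theta_{\leq n}$, by Lemma~\ref{lem:gamma}.

The family $G^\kappa$ is cartesian. Indeed, fix $j\leq i$. Then $G^\kappa$ is the colimit of the families $G^{\alpha+1}$ with $s(\alpha)=j$, and this colimit is $\kappa$-filtered. For each of these families, the map $G_i^{\alpha+1}\to f_{ji*}G_j^{\alpha+1}$ is an equivalence by Lemma~\ref{lem:Lj}(2). By the choice of $\kappa$, the same is true for $G^\kappa$. It follows that $G\to G^\kappa$ is the unit $G\to LG$, which proves \eqref{eqn:claim}.

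Applying \eqref{eqn:claim} to $G=\lambda_iF$ gives the formula in the statement. It remains to prove $n$-compactness. Let $(F^a)$ be a filtered diagram in $\scr X_{\leq n}$, and let $G$ be its colimit in $\Theta$. Its colimit in $\scr X$ is $LG$, and
\[
\Gamma(\scr X,LG)\simeq\gamma(G)\simeq\colim_a\gamma(F^a)\simeq\colim_a\Gamma(\scr X,F^a).\qedhere
\]
\end{proof}

\begin{remark}
The hypothesis of Theorem~\ref{thm:limits} is also necessary for its conclusion: if $\scr X$ is $n$-compact, the functors $\Gamma(\scr X,p_i^*-)$ are finitary on $n$-truncated objects.
\end{remark}

\begin{corollary}\label{cor:limits}
Let $(\scr X_i)$ be a cofiltered diagram of $n$-compact $\infty$-topoi and arbitrary geometric morphisms. Then $\lim_i\scr X_i$ is $n$-compact and
\[
\Pi_n(\lim_i\scr X_i)\simeq\lim_i\Pi_n\scr X_i.
\]
\end{corollary}

\begin{proof}
Each $\gamma_i$ is a colimit of functors that are finitary on $n$-truncated objects, so Theorem~\ref{thm:limits} applies. For the last assertion, take $F$ to be a constant sheaf.
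\end{proof}

\section{The Hofmann--Mislove theorem}
\label{sec:HM}

The classical theorem of Hofmann and Mislove \cite{HM} says that the Scott-open filters of open subsets of a sober space are the neighborhood filters of its compact saturated subsets. Johnstone proved the analogous statement for locales \cite{Johnstone}. A Scott-open filter is a finitary left exact functor on $(-1)$-truncated sheaves, and a saturated sublocale is an intersection of open ones. The following theorem is thus the Hofmann--Mislove theorem for $n=-1$.

\begin{theorem}\label{thm:HM}
Let $\scr B$ be an $\infty$-topos, let $-1\leq n\leq\infty$, and let $\Phi\colon\scr B_{\leq n}\to\scr S$ be a finitary left exact functor. Then $\scr B_{/\Phi}$ is $n$-compact, and the counit
\[
\epsilon\colon\Pi_n(\scr B_{/\Phi}/\scr B)\to\Phi
\]
is an equivalence. In other words, $\Phi(E)\simeq\Gamma(\scr B_{/\Phi},p^*E)$ for all $E\in\scr B_{\leq n}$.
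\end{theorem}

\begin{proof}
Write $\Phi$ as the limit of a diagram $(U_i)_{i\in I}$ in $\scr B_{\leq n}$, and consider the diagram $\scr X_i=\scr B_{/U_i}$. For $j\leq i$ and an $n$-truncated object $E$ of $\scr B_{/U_i}$, we have
\[
\Gamma(\scr X_j,f_{ji}^*E)\simeq\Map(U_j,E)\times_{\Map(U_j,U_i)}\{U_j\to U_i\}.
\]
Taking the colimit over $j$, we obtain $\gamma_i(E)\simeq\Phi_{u_i}(E)$. This functor is finitary because $\Phi$ is. By Theorem~\ref{thm:limits}, $\scr B_{/\Phi}$ is $n$-compact and
\[
\Phi_{u_i}(E)\simeq\Gamma(\scr B_{/\Phi},p_i^*E).
\]
For $E=E'\times U_i$ with $E'\in\scr B_{\leq n}$, this equivalence is the counit evaluated at $E'$.
\end{proof}

\begin{remark}
The individual $\infty$-topoi $\scr B_{/U_i}$ need not be $n$-compact, and we do not assume that $\scr B$ has enough compact objects. The case $n=0$ is closely related to the results of Moerdijk and Vermeulen on relatively tidy morphisms \cite{MV}, and we do not claim novelty for $n\leq0$.
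\end{remark}

A morphism in $\Top_{/\scr B}$ will be called a \emph{$\Pi_n$-equivalence} if it is inverted by $\Pi_n(-/\scr B)$.

\begin{proposition}\label{prop:envelope}
Let $\scr X\to\scr B$ be a geometric morphism with $\scr X$ $n$-compact, and let $\Phi=\Pi_n(\scr X/\scr B)$. Then $\phi\colon\scr X\to\scr B_{/\Phi}$ is a $\Pi_n$-equivalence between $n$-compact $\infty$-topoi. Moreover, the map
\[
\Gamma(\scr B_{/\Phi},F)\to\Gamma(\scr X,\phi^*F)
\]
is an equivalence for every $n$-truncated object $F$ of $\scr B_{/\Phi}$.
\end{proposition}

\begin{proof}
The functor $\Phi$ is finitary, so $\scr B_{/\Phi}$ is $n$-compact and $\epsilon$ is an equivalence, by Theorem~\ref{thm:HM}. By a triangle identity, $\phi$ is a $\Pi_n$-equivalence.

By Lemma~\ref{lem:L}, $F$ is the filtered colimit of the $n$-truncated objects $p_i^*p_{i*}F$. Both sides of the displayed map are finitary in $F$, so we may assume that $F=p_i^*E$ with $E$ an $n$-truncated object of $\scr B_{/U_i}$. In that case, \eqref{eqn:twisted} expresses both sides in terms of the functors $\Pi_n(\scr B_{/\Phi}/\scr B)$ and $\Pi_n(\scr X/\scr B)$, which $\phi$ identifies.
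\end{proof}

\begin{corollary}\label{cor:recognition}
Let $\scr X\to\scr B$ be a geometric morphism with $\scr X$ $n$-compact. The following conditions are equivalent:
\begin{enumerate}
\item $\phi\colon\scr X\to\scr B_{/\Pi_n(\scr X/\scr B)}$ is an equivalence;
\item $\scr X$ is $n$-pro-\'etale over $\scr B$;
\item $\scr X$ is the limit of a small diagram in $\Top_{/\scr B}$ with terms $\scr B_{/U}$, $U\in\scr B_{\leq n}$;
\item the functor $\Map_{\Top_{/\scr B}}(-,\scr X)$ inverts all $\Pi_n$-equivalences.
\end{enumerate}
Consequently, \eqref{eqn:adjunction} restricts to an equivalence between the $n$-compact $n$-pro-\'etale $\infty$-topoi over $\scr B$ and the opposite of the $\infty$-category of finitary left exact functors $\scr B_{\leq n}\to\scr S$.
\end{corollary}

\begin{proof}
The implications $(1)\Rightarrow(2)\Rightarrow(3)$ are clear. By adjunction, each $\scr B_{/U}$ has property (4), and this property is stable under limits; hence $(3)\Rightarrow(4)$. If (4) holds, then by Proposition~\ref{prop:envelope}, $\phi$ is a $\Pi_n$-equivalence between two objects with property (4). It is therefore an equivalence. The last assertion follows from Theorem~\ref{thm:HM} and the implication $(2)\Rightarrow(1)$.
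\end{proof}

\section{Galois theory}
\label{sec:galois}

We now take $\scr B=\scr S$ and $0\leq n\leq\infty$.

\begin{theorem}\label{thm:galois}
Let $T$ be a pro-$n$-groupoid. The following conditions are equivalent:
\begin{enumerate}
\item $T$ is a cofiltered limit of $n$-truncations of finite complexes;
\item $T\simeq\Pi_n\scr X$ for some $n$-compact $\infty$-topos $\scr X$;
\item $\beta T$ is $n$-compact, and $\epsilon\colon\Pi_n\beta T\to T$ is an equivalence.
\end{enumerate}
The functor $\beta\colon\Pro(\scr S_n^\fin)\to\Top$ is fully faithful, and $\Pi_n$ exhibits $\Pro(\scr S_n^\fin)$ as the localization of the $\infty$-category of $n$-compact $\infty$-topoi at the $\Pi_n$-equivalences.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:finitary}, condition (1) means that $T$ is finitary. Hence $(2)\Rightarrow(1)$, and $(1)\Rightarrow(3)$ is Theorem~\ref{thm:HM}. The implication $(3)\Rightarrow(2)$ is trivial. It follows that $\Pi_n$ and $\beta$ restrict to an adjunction between $n$-compact $\infty$-topoi and $\Pro(\scr S_n^\fin)$, whose counit is an equivalence. This gives the remaining assertions.
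\end{proof}

For $n=0$, the embedding $\beta$ sends a profinite set to sheaves on the associated Stone space. For $n=\infty$, the theorem solves the inverse Galois problem for compact $\infty$-topoi: every pro-finite complex occurs, and it has a canonical realization. Corollary~\ref{cor:recognition} recognizes these realizations among all compact $\infty$-topoi. It plays the role that \cite[Corollary 3.20]{Hoyois} plays in the locally connected theory.

Following \cite{Hoyois}, a \emph{local system} on $\scr X$ is an object of $\beta\Pi_\infty\scr X$. It is \emph{split} if it comes from a finite stage of the pro-object $\Pi_\infty\scr X$. The cohomology of split local systems is computed in \cite[Proposition 2.15]{Hoyois}. In the compact case we can treat all local systems.

\begin{corollary}\label{cor:local}
Let $\scr X$ be a compact $\infty$-topos. Then $\phi\colon\scr X\to\beta\Pi_\infty\scr X$ is a shape equivalence, and
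\[
\Gamma(\beta\Pi_\infty\scr X,F)\simeq\Gamma(\scr X,\phi^*F)
\]
for every local system $F$. For every $\infty$-topos $\scr Y$, the map
\[
\Map_{\Pro(\scr S)}(\Pi_\infty\scr X,\Pi_\infty\scr Y)\to\Map_{\Top}(\beta\Pi_\infty\scr X,\beta\Pi_\infty\scr Y)
\]
is an equivalence.
\end{corollary}

\begin{proof}
The first two assertions are Proposition~\ref{prop:envelope}. By adjunction, the last map is given by composition with the counit $\Pi_\infty\beta\Pi_\infty\scr X\to\Pi_\infty\scr X$, which is an equivalence by Theorem~\ref{thm:galois}.
\end{proof}

By Example~\ref{ex:compact}(1), the corollary applies to sheaves on a compact Hausdorff space, whose shape is the strong shape of that space \cite[\S7.1.6]{HTT}. Strong shape morphisms between compact Hausdorff spaces are therefore the same thing as geometric morphisms between their $\infty$-topoi of local systems.

\begin{corollary}
The colimit in $\Pro(\scr S)$ of any small diagram of pro-finite complexes is the shape of an $\infty$-topos.
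\end{corollary}

\begin{proof}
Apply $\beta$ to the diagram and take the colimit in $\Top$. The functor $\Pi_\infty$ preserves colimits, and $\Pi_\infty\beta$ is the identity on $\Pro(\scr S^\fin)$.
\end{proof}

\'Etale topoi are in general only $n$-compact for finite $n$. For them, the natural invariant is the protruncated shape $\Pi_{<\infty}\scr X=\lim_{n<\infty}\Pi_n\scr X$. For a locally connected scheme, this is the protruncation of Friedlander's \'etale topological type \cite[\S5]{Hoyois}.

\begin{corollary}\label{cor:etale}
Let $\scr X$ be an $\infty$-topos that is $n$-compact for every finite $n$, for instance the \'etale $\infty$-topos of a quasi-compact quasi-separated scheme. Then
\[
\Pi_{<\infty}\beta\Pi_{<\infty}\scr X\simeq\Pi_{<\infty}\scr X,
\]
and for every $\infty$-topos $\scr Y$, the map
\[
\Map_{\Pro(\scr S)}(\Pi_{<\infty}\scr X,\Pi_{<\infty}\scr Y)\to\Map_{\Top}(\beta\Pi_{<\infty}\scr X,\beta\Pi_{<\infty}\scr Y)
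\]
is an equivalence.
\end{corollary}

\begin{proof}
Fix a finite $n$. Since $\beta$ preserves limits, $\beta\Pi_{<\infty}\scr X\simeq\lim_{m\geq n}\beta\Pi_m\scr X$. By Theorem~\ref{thm:galois}, each term of this limit is $n$-compact, with fundamental pro-$n$-groupoid $\Pi_n\scr X$. By Corollary~\ref{cor:limits}, the limit has the same fundamental pro-$n$-groupoid. This proves the first assertion. It also gives
\[
\Map(\beta\Pi_{<\infty}\scr X,\beta\Pi_n\scr Y)\simeq\Map(\Pi_n\scr X,\Pi_n\scr Y)\simeq\Map(\Pi_{<\infty}\scr X,\Pi_n\scr Y),
\]
and the second assertion follows by taking the limit over $n$.
\end{proof}

\begin{remark}
For profinite spaces, the full faithfulness of $\beta$ is Lurie's theorem \cite[Theorem E.2.4.1]{SAG}. It is a special case of Corollary~\ref{cor:etale}: by Example~\ref{ex:compact}(4) and Corollary~\ref{cor:limits}, a profinite space $T$ is the protruncated shape of $\beta T$, and $\beta T$ is $n$-compact for every finite $n$. The \'etale homotopy type of a scheme need not be profinite, as the nodal cubic curve shows.
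\end{remark}

The case $n=\infty$ of Theorem~\ref{thm:galois} is not a formal consequence of the finite cases.

\begin{example}
Let $V$ be a pointed finite complex with a self-map $v\colon\Sigma^dV\to V$, where $d>0$, and let $T=\lim_k\Sigma^{kd}V$. Fix a finite $m$. For large $k$, the space $\Sigma^{kd}V$ is $(m+1)$-connected, so that $\beta(\Sigma^{kd}V)_{\leq m}\simeq\scr S_{\leq m}$. Passing to the limit, we find that $(\beta T)_{\leq m}\simeq\scr S_{\leq m}$. Thus, no truncated sheaf distinguishes $\beta T$ from a point.

Nevertheless, Theorem~\ref{thm:galois} gives
\[
\Gamma(\beta T,K)\simeq\colim_k\Map(\Sigma^{kd}V,K)
\]
for every space $K$. The fiber of the evaluation map $\Gamma(\beta T,K)\to K$ over a base point is the telescope $\colim_k\Map_*(\Sigma^{kd}V,K)$, whose homotopy groups are the $v$-periodic homotopy groups of $K$; see \cite{Kuhn}. If $v$ is the Adams self-map of a Moore space, it induces an isomorphism of nonzero groups on reduced complex $K$-theory \cite{Adams}, so $\beta T$ is a compact $\infty$-topos of nontrivial shape.
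\end{example}

\section{The noncompact case}
\label{sec:noncompact}

Noncompact $\infty$-topoi have many more shapes. The following construction is an instance of Artin gluing \cite{Wraith}.

\begin{proposition}
For every $T\in\Pro(\scr S)$, the suspension $*\amalg_T*$ is the shape of an $\infty$-topos.
\end{proposition}

\begin{proof}
View $T$ as an accessible left exact functor $\scr S\to\scr S$, and let $\scr X$ be the $\infty$-category of triples $(A,B,u)$ with $A,B\in\scr S$ and $u\colon B\to T(A)$. It is accessible and cocomplete. The forgetful functor $\scr X\to\scr S\times\scr S$ is conservative, and it preserves colimits and finite limits. Hence $\scr X$ satisfies descent and is an $\infty$-topos.

The global sections of $(A,B,u)$ are $A\times_{T(A)}B$, and the constant sheaf with value $K$ is the triple $(K,K,K\to T(K))$. Therefore
\[
\Gamma(\scr X,K)\simeq K\times_{T(K)}K\simeq\Map_{\Pro(\scr S)}(*\amalg_T*,K).\qedhere
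\]
\end{proof}

The unit $\phi\colon\scr X\to\beta\Pi_\infty\scr X$ is a shape equivalence when $\scr X$ is compact, by Corollary~\ref{cor:local}, and when $\scr X$ is locally $\infty$-connected, by \cite[Proposition 3.3]{Hoyois}. Kennison showed that $\phi$ need not be connected \cite[Example 4.16]{Kennison}. We now show that it need not even be a shape equivalence.

Let $F$ be the free group on generators $g_1,g_2,\dots$, and let $S$ be the dyadic solenoid. We define
\[
\scr X=\beta(BF)\amalg_{\scr S}\Shv(S),
\]
the pushout in $\Top$ along the base points.

\begin{theorem}\label{thm:counterexample}
The map $\phi^*\colon H^1(\beta\Pi_\infty\scr X,\Z)\to H^1(\scr X,\Z)$ is not injective. In particular, the adjunction between $\Pi_\infty$ and $\beta$ is not idempotent.
\end{theorem}

\begin{proof}
Let $G=F*\langle t\rangle$, where $t$ has infinite order, and let $G_m=F*\langle t^{2^m}\rangle\subset G$. The shape of $\Shv(S)$ is $\lim_mB\langle t^{2^m}\rangle$ \cite[Example 2.12]{Hoyois}. Since $\Pi_\infty$ preserves pushouts, the shape of $\scr X$ is
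\[
T=\lim_mBG_m.
\]
The composite
\[
H^1(T,\Z)\xrightarrow{\epsilon^*}H^1(\beta T,\Z)\xrightarrow{\phi^*}H^1(\scr X,\Z)
\]
is an isomorphism. It therefore suffices to find a class in $H^1(\beta T,\Z)$ that does not come from $H^1(BG_m,\Z)$ for any $m$.

The space $BG$ is a wedge of circles indexed by the set $E=\{t,g_1,g_2,\dots\}$. Let $P\in\beta(BG)$ be the universal $G$-torsor. Then the final object of $\beta(BG)$ is the coequalizer of two maps $\coprod_{s\in E}P\rightrightarrows P$, given on the summand $s$ by the identity and by the action of $s$. For every $\infty$-topos $\scr Y$ over $\beta(BG)$, we obtain an exact sequence
\[
H^0(\scr Y_{/P},\Z)\xrightarrow{\delta}\prod_{s\in E}H^0(\scr Y_{/P},\Z)\xrightarrow{\partial}H^1(\scr Y,\Z)\to H^1(\scr Y_{/P},\Z),
\]
which is natural in $\scr Y$. Here $(\delta b)_s=b\circ s-b$. For $\scr Y=\beta(BG_m)$, we have $\scr Y_{/P}=\beta(G/G_m)$, so $\partial$ is surjective. For $\scr Y=\beta T$, we have $\scr Y_{/P}=\lim_m\beta(G/G_m)$.

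Let $\chi_i\in H^0((\beta T)_{/P},\Z)$ be the pullback of the indicator function of the trivial coset in $G/G_i$. Define $c=(c_s)_{s\in E}$ by
\[
c_t=0,\qquad c_{g_i}=\chi_i.
\]
Suppose that $\partial c$ comes from $H^1(BG_m,\Z)$. Then
\begin{equation}\label{eqn:cocycle}
c=c'+\delta b,
\end{equation}
where $b\in H^0((\beta T)_{/P},\Z)$ and each $c'_s$ is pulled back from a function on $G/G_m$.

Let $\Omega=\lim_kG/G_k$, with the limit topology. The projections define a $G$-equivariant geometric morphism $\Shv(\Omega)\to(\beta T)_{/P}$. Pulling back along it, we may regard \eqref{eqn:cocycle} as a family of identities between locally constant functions on $\Omega$. Let $\Omega_k\subset\Omega$ be the preimage of the trivial coset of $G/G_k$. The sets $\Omega_k$ form a neighborhood basis of the base point, and $\chi_k$ becomes the indicator function of $\Omega_k$.

Choose $k\geq m$ such that $b$ is constant on $\Omega_k$. Every $g_i$ belongs to $G_k$ and hence preserves $\Omega_k$. It follows that $(\delta b)_{g_i}$ vanishes on $\Omega_k$. By \eqref{eqn:cocycle}, $\chi_i$ agrees with $c'_{g_i}$ on $\Omega_k$, so it is constant there for every $i$.

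For $i>k$, however, $\Omega_i$ is a nonempty proper subset of $\Omega_k$: it contains the base point, but not its translate by $t^{2^k}$. This is a contradiction.
\end{proof}

\begin{remark}
The tower $T$ is the shape of an $\infty$-topos, but the counit $\Pi_\infty\beta T\to T$ is not an equivalence. Thus, the finitarity hypothesis in Theorem~\ref{thm:HM} cannot be replaced by the hypothesis that $\Phi$ is realized by some $\infty$-topos. The same example works for every $n\geq1$.
\end{remark}

\end{document}
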